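\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{unnumberedpro}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\rn}{\mathbb{R}^{n+1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of Ecker's entropy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{intro}

In \cite{E}, Ecker extended Perelman's entropy \cite{P} to bounded regions
$\Omega\subset\rn$ by adding a boundary integral. His functional is
\begin{equation*}
\mathcal{W}_\beta(\Omega,f,\tau)
=\int_\Omega\left(\tau|\nabla f|^2+f-(n+1)\right)u\,dx
+2\tau\int_{\partial\Omega}\beta u\,dS,
\end{equation*}
where $\tau>0$ and $u=(4\pi\tau)^{-\frac{n+1}{2}}e^{-f}$. Let the boundaries
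$M_t=\partial\Omega_t$ of a family of such regions have outer unit normal
$\nu$, second fundamental form $A$ and inward normal speed $\beta$, and
suppose that
\begin{equation}\label{eq:system}
\frac{\partial\tau}{\partial t}=-1,\qquad
\frac{\partial f}{\partial t}+\Delta f=|\nabla f|^2+\frac{n+1}{2\tau}
\ \text{ in }\Omega_t,\qquad
\nabla f\cdot\nu=\beta\ \text{ on }M_t.
\end{equation}
The main result of \cite{E} is the identity
\begin{equation}\label{eq:main}
\begin{split}
\frac{d}{dt}\mathcal{W}_\beta(\Omega_t,f(t),\tau(t))
&=2\tau\int_{\Omega_t}\left|\nabla_i\nabla_jf-\frac{\delta_{ij}}{2\tau}\right|^2u\,dx\\
&\quad+2\tau\int_{M_t}\left(Z-\frac{\beta}{2\tau}\right)u\,dS
\end{split}
\end{equation}
with
\begin{equation*}
Z=\frac{\partial\beta}{\partial t}-2\,\nabla^M\beta\cdot\nabla^Mf
+A(\nabla^Mf,\nabla^Mf).
\end{equation*}
If $\beta$ is the mean curvature $H$, then $Z$ is Hamilton's Harnack
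expression \cite{Ha2}. The case of a fixed domain goes back to Ni \cite{N}.
Ecker conjectured that $\mathcal{W}_H$ is non-decreasing under mean convex
mean curvature flow. Chen and Wang \cite{CW} have recently used
(\ref{eq:main}) to give examples, built from shrinking balls, in which it
decreases.

We know of two earlier routes to a formula of this kind. Ecker writes
$\mathcal{W}_\beta$ as the integral of $Wu$, where
\begin{equation*}
W=\tau(2\Delta f-|\nabla f|^2)+f-(n+1).
\end{equation*}
He then applies Perelman's evolution equation for $W$, an identity of fourth
order in $f$ which is verified in Appendix C of \cite{E} by means of the
evolving Christoffel symbols and Bochner's formula. A second integration by
parts leaves the third order term $\nabla W\cdot\nu$, and this is identified
by differentiating the Neumann condition in time. Lott \cite{L} proves the
version for Perelman's $\mathcal{F}$-functional, with $\beta=H$ and in a Ricci
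flow background. He uses the first variation of a weighted
Gibbons--Hawking--York action together with evolution equations for $A$ and
$H$. Gomes and Hudson \cite{GH} carry his method over to the extended Ricci
flow.

The purpose of this note is to prove (\ref{eq:main}), for every normal speed
$\beta$, without these computations. We complete the square in
$\mathcal{W}_\beta$ with respect to a vector field $Y$. This field is chosen
to equal $\nabla f$ at the time at which we differentiate, and is continued to
other times by keeping $\sqrt\tau\,Y$ constant along the flow of $-\nabla f$.
The interior and the boundary integrand then differentiate, point by point, to
the two integrands in (\ref{eq:main}). The divergence theorem is used once.
The equation for $f$ is never differentiated, the Neumann condition is
differentiated only along $M_t$, and no derivative of $f$ of order higher than
two appears.

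Several ingredients are borrowed. The flow of $-\nabla f$, which preserves
$u\,dx$, is taken from \cite{P} and \cite{E}, and the standard formula for the
rate of change of $\nu$ is also used in \cite{E}. In the absence of a
boundary, our completion of the square is the variational description of the
Fisher information which is familiar in statistics (see Huber \cite{Hub} and
Hyv\"arinen \cite{Hy}). Differentiating an extremum by following a competitor
which touches it is the usual envelope principle. What we have not found
elsewhere is the application of these devices to (\ref{eq:main}) and the
choice of $Y$ which separates its two terms.

Section \ref{square} contains the completion of the square and Section
\ref{formula} the differentiation. Together they form the whole proof, and
they use no result from the papers above. The rest of the note is
supplementary. In Section \ref{pointwise}, we recover the pointwise identities
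for $W$ in \cite{E} as by-products. In Appendix A, we apply the same argument
in a fixed Riemannian manifold and in a Ricci flow, the two further settings
mentioned in \cite{E}.

\section{The entropy functional and auxiliary vector fields}\label{square}

Time plays no role in this section, and no boundary condition is imposed on
$f$.

\begin{pro}\label{pro:square}
Let $\Omega\subset\rn$ be bounded and open with smooth boundary, let $\tau>0$
and let $f$ and $\beta$ be smooth functions on $\bar\Omega$ and
$\partial\Omega$ respectively. For a smooth vector field $Y$ on $\bar\Omega$
set
\begin{equation*}
P=\tau\left(2\dv Y-|Y|^2\right)+f-(n+1).
\end{equation*}
Then
\begin{equation}\label{eq:square}
\mathcal{W}_\beta(\Omega,f,\tau)
=\int_\Omega Pu\,dx
+2\tau\int_{\partial\Omega}(\beta-Y\cdot\nu)\,u\,dS
+\tau\int_\Omega|\nabla f-Y|^2u\,dx.
\end{equation}
\end{pro}

\noindent{\bf Proof.} From $\dv(uY)=(\dv Y-Y\cdot\nabla f)\,u$ we get
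\begin{equation*}
|\nabla f|^2u=\left(2\dv Y-|Y|^2+|\nabla f-Y|^2\right)u-2\dv(uY).
\end{equation*}
Insert this in the definition of $\mathcal{W}_\beta$ and apply the divergence
theorem to the last term.\qed

\section{The entropy formula for moving domains in $\rn$}\label{formula}

Let $(\Omega_t)_{t\in[0,T)}$ be bounded open sets in $\rn$ with smooth
boundaries $M_t$, whose closures are the images of $\bar\Omega_0$ under a
smooth family of diffeomorphisms. Their normal speed is
$\beta=-\frac{\partial x}{\partial t}\cdot\nu$. We write $\nabla^M$ for the
tangential gradient, $A(e,e')=\nabla_e\nu\cdot e'$ for tangent vectors $e,e'$,
and $\frac{\partial\beta}{\partial t}$ for the derivative of $\beta$ along the
normal trajectories, which have velocity $-\beta\nu$.

\begin{theo}[Ecker]\label{theo:main}
Let $\tau(t)>0$, let $f$ be smooth in $(x,t)$ up to the boundary and suppose
that {\rm(\ref{eq:system})} holds. Then $\int_{\Omega_t}u\,dx$ is constant and
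$\mathcal{W}_\beta$ satisfies {\rm(\ref{eq:main})}.
\end{theo}

\noindent{\bf Proof.} Fix a time $t_0$. On $M_t$ we have
$-\nabla f=-\beta\nu-\nabla^Mf$, which differs from the normal velocity of
$M_t$ by a tangent vector. The flow of $-\nabla f$ starting at time $t_0$
therefore consists of diffeomorphisms
$\phi_t:\bar\Omega_{t_0}\to\bar\Omega_t$. Let
$\frac{d}{dt}=\frac{\partial}{\partial t}-\nabla f\cdot\nabla$ denote the
derivative along this flow. The equation for $f$ says that
\begin{equation}\label{eq:f}
\frac{df}{dt}=\frac{n+1}{2\tau}-\Delta f,
\end{equation}
or equivalently $\frac{du}{dt}=u\,\Delta f$. As the volume element changes at
the rate $\dv(-\nabla f)=-\Delta f$, the flow preserves the measure $u\,dx$.
This gives the first assertion.

Now define a smooth vector field $Y$ on $\bar\Omega_t$ by
\begin{equation*}
Y(\phi_t(q),t)=\sqrt{\frac{\tau(t_0)}{\tau(t)}}\;\nabla f(q,t_0),
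\qquad q\in\bar\Omega_{t_0}.
\end{equation*}
Then $Y=\nabla f$ at time $t_0$, and
\begin{equation}\label{eq:y}
\frac{dY}{dt}=\frac{Y}{2\tau},\qquad\frac{d}{dt}\left(\tau|Y|^2\right)=0.
\end{equation}
We use this field in (\ref{eq:square}), pull the three integrals back by
$\phi_t$ and differentiate at $t_0$. In the first, the measure is constant. In
the second, the factor $\beta-Y\cdot\nu$ vanishes at $t_0$, so only its own
derivative contributes. The third is $O((t-t_0)^2)$. Hence, at time $t_0$,
\begin{equation}\label{eq:split}
\frac{d}{dt}\mathcal{W}_\beta
=\int_{\Omega_t}\frac{dP}{dt}\,u\,dx
+2\tau\int_{M_t}\frac{d}{dt}(\beta-Y\cdot\nu)\,u\,dS.
\end{equation}

\emph{The interior integrand.} By the product rule,
\begin{equation}\label{eq:commute}
\frac{d}{dt}\nabla_ih=\nabla_i\frac{dh}{dt}+\nabla_i\nabla_jf\,\nabla_jh
\end{equation}
for every smooth function $h$. Taking $h=Y_i$, summing over $i$ and using
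(\ref{eq:y}) gives $\frac{d}{dt}\dv Y=\frac{1}{2\tau}\Delta f+|\nabla^2f|^2$
at $t_0$. With (\ref{eq:f}) and (\ref{eq:y}) we find at this time
\begin{equation}\label{eq:interior}
\begin{split}
\frac{dP}{dt}
&=-2\Delta f+2\tau\left(\frac{\Delta f}{2\tau}+|\nabla^2f|^2\right)
+\frac{n+1}{2\tau}-\Delta f\\
&=2\tau\left|\nabla_i\nabla_jf-\frac{\delta_{ij}}{2\tau}\right|^2.
\end{split}
\end{equation}

\emph{The boundary integrand.} A tangent vector $e$ of $M_t$ which is carried
along by the flow satisfies $\frac{de}{dt}=-\nabla_e\nabla f$. Differentiating
$e\cdot\nu=0$ in time, and then $\nabla f\cdot\nu=\beta$ in the direction $e$,
we obtain
\begin{equation}\label{eq:normal}
e\cdot\frac{d\nu}{dt}=\nabla_e\nabla f\cdot\nu
=\nabla^M\beta\cdot e-A(e,\nabla^Mf).
\end{equation}
Since $|\nu|=1$, the vector $\frac{d\nu}{dt}$ is tangential. At $t_0$ the
product $Y\cdot\frac{d\nu}{dt}$ is thus given by (\ref{eq:normal}) with
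$e=\nabla^Mf$. Moreover $\frac{dY}{dt}\cdot\nu=\frac{\beta}{2\tau}$ at $t_0$,
and $\frac{d\beta}{dt}=\frac{\partial\beta}{\partial t}
-\nabla^M\beta\cdot\nabla^Mf$ because boundary points move with velocity
$-\beta\nu-\nabla^Mf$. Altogether, at $t_0$,
\begin{equation}\label{eq:boundary}
\frac{d}{dt}(\beta-Y\cdot\nu)
=\frac{\partial\beta}{\partial t}-2\,\nabla^M\beta\cdot\nabla^Mf
+A(\nabla^Mf,\nabla^Mf)-\frac{\beta}{2\tau}.
\end{equation}
Substituting (\ref{eq:interior}) and (\ref{eq:boundary}) in (\ref{eq:split})
proves (\ref{eq:main}) at the arbitrary time $t_0$.\qed

\begin{rem}
The choice of $Y$ is suggested by the Gaussian $f=|x|^2/4\tau$. Its flow lines
are $x(t)=\sqrt{\tau(t)/\tau(t_0)}\,q$, and $\sqrt\tau\,\nabla f$ is constant
along them. In this case $Y=\nabla f$ at all times.
\end{rem}

\section{Pointwise consequences of the proof}\label{pointwise}

Formula (\ref{eq:main}) appears in \cite{E} in two parts. Proposition 3.2
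there expresses the boundary term through $\nabla W\cdot\nu$, and Proposition
3.4 evaluates this quantity at each point. Both follow from Section
\ref{formula}, as does Perelman's equation for $W$ (Proposition 3.1 in
\cite{E}), which was the starting point of the original proof.

\begin{cor}
Under the assumptions of Theorem \ref{theo:main} we have
\begin{equation}\label{eq:gradw}
-\nabla W\cdot\nu=2\tau\left(Z-\frac{\beta}{2\tau}\right)
\end{equation}
on $M_t$, so that the last term in {\rm(\ref{eq:main})} equals
$-\int_{M_t}\nabla W\cdot\nu\,u\,dS$. In $\Omega_t$,
\begin{equation}\label{eq:w}
\left(\frac{d}{dt}+\Delta\right)W
=2\tau\left|\nabla_i\nabla_jf-\frac{\delta_{ij}}{2\tau}\right|^2
+\nabla W\cdot\nabla f.
\end{equation}
\end{cor}

\noindent{\bf Proof.} Fix $t_0$ and $Y$ as before. The field $E=\nabla f-Y$
vanishes identically at $t_0$. By (\ref{eq:f}), (\ref{eq:y}) and
(\ref{eq:commute}) its derivative at that time is given by
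\begin{equation*}
2\tau\frac{dE}{dt}
=-2\tau\nabla\Delta f+\tau\nabla|\nabla f|^2-\nabla f=-\nabla W.
\end{equation*}
On the boundary $\beta-Y\cdot\nu=E\cdot\nu$, so (\ref{eq:boundary}) becomes
(\ref{eq:gradw}). In the interior,
\begin{equation*}
W=P+2\tau\left(\dv E-E\cdot\nabla f\right)+\tau|E|^2.
\end{equation*}
Hence $\frac{dW}{dt}=\frac{dP}{dt}-\Delta W+\nabla W\cdot\nabla f$ at $t_0$,
and (\ref{eq:interior}) becomes (\ref{eq:w}).\qed

\section*{Appendix A. Domains in Riemannian manifolds and in Ricci flows}

Let the compact regions $\bar\Omega_t$ now move smoothly, with inward normal
speed $\beta$, in a manifold of dimension $n+1$ with metric $g$. We write $R$
for the scalar curvature and $dV$ for the volume element, which replaces $dx$.

\begin{unnumberedpro}
{\rm(1)} If $g$ is fixed and {\rm(\ref{eq:system})} holds, then
{\rm(\ref{eq:main})} is valid with $g_{ij}$ in place of $\delta_{ij}$ and with
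the additional term $2\tau\int_{\Omega_t}\Ric(\nabla f,\nabla f)\,u\,dV$ on
the right.

{\rm(2)} Let $\frac{\partial g}{\partial t}=-2\Ric$. Add
$\tau\int_\Omega Ru\,dV$ to the definition of $\mathcal{W}_\beta$, and add $R$
to the left hand side of the evolution equation for $f$ in
{\rm(\ref{eq:system})}. Then
\begin{equation*}
\frac{d}{dt}\mathcal{W}_\beta
=2\tau\int_{\Omega_t}\left|\Ric+\nabla^2f-\frac{g}{2\tau}\right|^2u\,dV
+2\tau\int_{M_t}\left(Z-\frac{\beta}{2\tau}+K\right)u\,dS,
\end{equation*}
where $K=\frac12\nabla_\nu R-2\Ric(\nabla^Mf,\nu)-\beta\Ric(\nu,\nu)$.
\end{unnumberedpro}

\noindent{\bf Proof.} Proposition \ref{pro:square} holds with the same proof,
provided we add $\tau R$ to $P$ in case (2). In that case
$\frac{df}{dt}=\frac{n+1}{2\tau}-\Delta f-R$ and
$\frac{\partial}{\partial t}dV=-R\,dV$, so in both cases the flow of
$-\nabla f$ preserves $u\,dV$. Thus (\ref{eq:split}) holds for every smooth
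$Y$ which equals $\nabla f$ at $t_0$. On tensors we put
$\frac{d}{dt}=\frac{\partial}{\partial t}-\nabla_{\nabla f}$, and we determine
$Y$ by a linear ordinary differential equation along the flow lines.

(1) Let $\frac{dY}{dt}=\frac{Y}{2\tau}$. Commuting covariant derivatives gives
\begin{equation}\label{eq:curved}
\frac{d}{dt}\dv Y=\dv\frac{dY}{dt}+\langle\nabla^2f,\nabla Y\rangle
+\Ric(\nabla f,Y).
\end{equation}
This adds $2\tau\Ric(\nabla f,\nabla f)$ to (\ref{eq:interior}). The
derivation of (\ref{eq:boundary}) is unchanged.

(2) Let
\begin{equation}\label{eq:lgeodesic}
\frac{dY}{dt}=\frac{Y}{2\tau}+2\Ric(Y)-\frac12\nabla R.
\end{equation}
The change of $dV$ adds $-\langle\nabla R,Y\rangle$ to the right hand side of
(\ref{eq:curved}). Using the contracted Bianchi identity $2\dv\Ric=\nabla R$
and Hamilton's equation $\frac{\partial R}{\partial t}=\Delta R+2|\Ric|^2$
from \cite{Ha1}, we have at $t_0$
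\begin{align*}
\frac{d}{dt}\dv Y&=\frac{\Delta f}{2\tau}+|\nabla^2f|^2
+2\langle\Ric,\nabla^2f\rangle-\frac12\Delta R+\Ric(\nabla f,\nabla f),\\
\frac{d}{dt}\left(\tau|Y|^2\right)
&=2\tau\Ric(\nabla f,\nabla f)-\tau\langle\nabla R,\nabla f\rangle,\\
\frac{dR}{dt}&=\Delta R+2|\Ric|^2-\langle\nabla R,\nabla f\rangle.
\end{align*}
These combine to
\begin{equation*}
\frac{dP}{dt}=2\tau|\Ric+\nabla^2f|^2-2(R+\Delta f)+\frac{n+1}{2\tau}
=2\tau\left|\Ric+\nabla^2f-\frac{g}{2\tau}\right|^2.
\end{equation*}
On the boundary consider the one-form $\omega=\langle\nu,\cdot\,\rangle$. The
argument for (\ref{eq:normal}) shows that
$\frac{d\omega}{dt}(e)=\langle\nabla^M\beta,e\rangle-A(e,\nabla^Mf)$ for
tangent vectors $e$, while differentiating $g^{ij}\omega_i\omega_j=1$ gives
$\frac{d\omega}{dt}(\nu)=-\Ric(\nu,\nu)$. By (\ref{eq:lgeodesic}), the
derivative of $\beta-\omega(Y)$ at $t_0$ is therefore the right hand side of
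(\ref{eq:boundary}) plus
\begin{equation*}
\beta\Ric(\nu,\nu)-2\Ric(\nabla f,\nu)+\frac12\nabla_\nu R=K.
\end{equation*}
Now apply (\ref{eq:split}).\qed

\medskip
\noindent{\bf Remark.} For $\beta=H$, part (2) is the $\mathcal{W}$-version of
Theorem 1 in \cite{L}, and for empty boundary it is Perelman's formula.
Equation (\ref{eq:lgeodesic}) has the form of the equation for the velocity of
an $\mathcal{L}$-geodesic in Section 7 of \cite{P}. Lott already observed in
\cite{L} that his boundary integrand points to a connection with
$\mathcal{L}$-geodesics, and on closed manifolds Topping \cite{T} derived the
monotonicity of Perelman's entropy from optimal transport along them.

\end{document}
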